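\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RID}{\boldsymbol{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\GX}{\langle\X\rangle}
\newcommand{\ind}{\mathfrak{m}_a}
\newcommand{\e}{\varepsilon}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{The class $\RID$ and dominated continuous singular parts:\\ an elementary proof of Khartov's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A probability law belongs to the class $\RID$ if its characteristic function is a quotient of two infinitely divisible characteristic functions. Khartov found a criterion for membership in $\RID$ for laws whose continuous singular part is dominated by the discrete part, and he described the resulting L\'evy-type representation. We give a short self-contained proof of his theorem in full. The representation comes from two substitutions into one Fourier expansion, that of the logarithm of a smooth function on a torus. The proof uses neither the earlier criteria for $\RID$, nor any theorem of Wiener--L\'evy, Wiener--Pitt or Krein type, nor Gelfand theory.
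\end{abstract}

\textit{Keywords and phrases}: characteristic functions, rational-infinite divisibility, quasi-infinite divisibility, continuous singular part, L\'evy-type representation, Fourier series.

\section{Introduction}

This note gives a simpler proof of a known criterion for rational-infinite divisibility.

Let $F$ be a distribution function on $\R$ and let $f(t):=\int_\R e^{itx}\,dF(x)$. By the L\'evy--Khintchine theorem (see \cite{Sato}), the characteristic functions of infinitely divisible laws are exactly the functions
\begin{equation}\label{LK}
t\mapsto\exp\biggl\{it\gamma-\frac{\sigma^2t^2}{2}+\int_{\R\setminus\{0\}}\bigl(e^{itx}-1-it\sin x\bigr)\,\nu(dx)\biggr\},
\end{equation}
where $\gamma\in\R$, $\sigma^2\geqslant0$, and $\nu$ is a non-negative measure integrating $\min\{1,x^2\}$. One writes $F\in\RID$, and calls $F$ \textit{rational-infinitely divisible} or \textit{quasi-infinitely divisible}, when $f=f_1/f_2$ for two functions $f_1$, $f_2$ of the form \eqref{LK}.

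Lindner, Pan and Sato \cite{LPS} proved that a lattice law lies in $\RID$ exactly when $f$ has no real zeros. For general discrete laws the right condition is $\inf|f|>0$, as Alexeev and Khartov showed \cite{AK,Kh22}. Berger \cite{Berger} allowed an absolutely continuous part next to an atom or a lattice part, and Berger and Kutlu \cite{BK} allowed it next to any non-zero discrete part. Khartov \cite{Kh26} then admitted a dominated continuous singular part. His result is Theorem~\ref{main} below.

The proof in \cite{Kh26} relies on the criteria of \cite{AK,Kh22,BK}, on the Wiener--Pitt inversion theorem \cite{WP}, on Berger's version of a theorem of Krein \cite{Berger,Krein}, and on Berger's theorem about complex spectral functions. To these it adds a long estimate for the norms of convolution powers, based on the multivariate Leibniz and Fa\`a di Bruno formulas. That estimate could be replaced by Gelfand's spectral radius formula, but the other ingredients would remain. Sufficiency also follows from the Wiener--Pitt theorem combined with Taylor's description of invertible measures (see \cite{Taylor} and Berger and Lindner \cite{BL}). This route rests on the cohomology of the maximal ideal space of the measure algebra, and it does not by itself describe the separate parts of the spectral function.

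We use none of these results. We expand $\ln(\Phi(\theta)+\rho z)$, for a smooth periodic $\Phi$, in a Fourier series in $\theta$ and a power series in $z$. Then we let $\theta$ run along a curve and replace $z$ by a Fourier--Stieltjes transform of norm at most~$1$. A straight line handles the discrete and singular parts together, and domination is just what is needed to choose $\rho$. The curve $\theta=2\arctan t$ handles the absolutely continuous part. The shift and the index in the representation both arise as winding numbers of $\Phi$.

The devices involved are not new. Smooth approximation with an auxiliary circle variable comes from the proof of the Wiener--L\'evy theorem in \cite[Chapter VI]{Zygmund}, usually attributed to Calder\'on; Newman's proof of Wiener's lemma \cite{Newman} is in the same spirit. The closest argument we know is that of Favorov \cite{Favorov}, who applies analytic functions in this way to transforms of measures without continuous singular part. Ohrysko \cite{Ohrysko} uses an auxiliary circle to absorb the continuous part of a measure in inversion problems. The passage to a torus goes back to Bohr and also occurs in \cite{Kh26}. The factor $e^{2i\arctan t}=(1+it)/(1-it)$ is used in \cite{Krein,Berger}. Second differences of the logarithm of $f$ were used for necessity in \cite{Kh22}, and necessary conditions without domination are studied in \cite{Kh25}. Our contribution is to reduce the whole representation to the single Lemma~\ref{log}.

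Section~2 states the theorem. Section~3 lists the textbook facts we use and formulates three lemmata. Section~4 contains all the proofs.

We use the following notation. We put $\N_0:=\N\cup\{0\}$ and write $k\cdot\theta$ for the scalar product in $\R^n$. ``Smooth'' means $C^\infty$, and ``periodic'' means $2\pi$-periodic in each variable. For a continuous function without zeros, $\Arg$ is a continuous branch of the argument. Let $\B$ be the set of transforms $g(t)=\int_\R e^{itx}\,\nu(dx)$ of finite complex measures $\nu$, and let $\|g\|$ be the total variation of $\nu$. This normed space is complete, and $|g(t)|\leqslant\|g\|$, $\|g_1g_2\|\leqslant\|g_1\|\,\|g_2\|$. In particular, $e^g\in\B$ for $g\in\B$.

\section{The criterion for membership in $\RID$}

Write the Lebesgue decomposition of $F$ and the corresponding decomposition of $f$ as
\[
F=c_dF_d+c_aF_a+c_sF_s,\qquad f=c_df_d+c_af_a+c_sf_s.
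\]
The distribution functions $F_d$, $F_a$, $F_s$ are discrete, absolutely continuous and continuous singular, respectively, and the weights are non-negative with sum $1$. We always assume $c_d>0$. Let $\X$ be the set of atoms of $F$, let $\GX$ be the additive group it generates, and put $\mu_d:=\inf_{t\in\R}|f_d(t)|$. Following \cite{Kh26}, we call the continuous singular part \textit{dominated} if either $c_s<c_d\mu_d$ or $c_s=\mu_d=0$.

\begin{Theorem}[Khartov \cite{Kh26}]\label{main}
Let $c_d>0$ and let the continuous singular part of $F$ be dominated. Then these three conditions are equivalent:
\begin{enumerate}
\item[$(i)$] $F\in\RID$;
\item[$(ii)$] $\inf_{t\in\R}|f(t)|>0$;
\item[$(iii)$] $f$ has no real zeros and $\mu_d>0$.
\end{enumerate}
When they hold, we have for all $t\in\R$
\begin{multline}\label{repr}
f(t)=\exp\biggl\{it\gamma_0+\sum_{u\in\GX\setminus\{0\}}\lambda_u(e^{itu}-1)\\
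+\int_{\R\setminus\{0\}}(e^{itx}-1)\Bigl(v_a(x)+\sgn(x)\,\frac{\ind\, e^{-|x|}}{|x|}\Bigr)dx+\int_{\R\setminus\{0\}}(e^{itx}-1)\,dW(x)\biggr\},
\end{multline}
with the following properties.
\begin{enumerate}
\item[$(a)$] $\gamma_0\in\GX$, the numbers $\lambda_u$ are real, and $\sum_u|\lambda_u|<\infty$.
\item[$(b)$] $v_a\in L_1(\R)$ is real-valued, and $\ind$ is the integer
\begin{equation}\label{index}
\ind=\frac1{2\pi}\Bigl(\lim_{t\to+\infty}\Arg R_a(t)-\lim_{t\to-\infty}\Arg R_a(t)\Bigr),\qquad R_a:=1+\frac{c_af_a}{c_df_d+c_sf_s}.
\end{equation}
If $c_a=0$, then $v_a=0$ and $\ind=0$.
\item[$(c)$] $W$ is a real continuous function of bounded variation on $\R$ with $W(-\infty)=0$. If $c_s=0$, then $W=0$. If $c_s>0$, then $W$ is not absolutely continuous. If $F_s^{*l}$ is continuous singular for every $l\in\N$, then so is $W$.
\end{enumerate}
\end{Theorem}

The cases $c_a=c_s=0$ and $c_s=0$ are the criteria of \cite{AK,Kh22} and \cite{BK}, so these are reproved along the way. Formula \eqref{E1} below also shows that the first two terms in the exponent of \eqref{repr} form the distinguished logarithm of $f_d$, as remarked in \cite{Kh26}.

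\section{Auxiliary facts and lemmata}

Besides \eqref{LK}, we use the uniqueness theorem for Fourier--Stieltjes transforms, Plancherel's theorem, the Riemann--Lebesgue lemma, and four standard facts.

\begin{enumerate}
\item[(F1)] The Fourier coefficients of a smooth periodic function on $\R^n$ decrease faster than any power, and its Fourier series converges to it.
\item[(F2)] (Kronecker; see \cite[Chapter XXIII]{HW}.) If the coordinates of $\beta\in\R^n$ are linearly independent over $\Z$, then for each $T$ the points $t\beta$, $t>T$, are dense in $\R^n$ modulo $2\pi\Z^n$.
\item[(F3)] Let $\B_d$, $\B_c$, $\B_a$, $\B_s$ consist of the transforms of those measures which are, respectively, concentrated on $\GX$, atomless, absolutely continuous, and continuous singular. These are closed subspaces of $\B$. Moreover, $\B_d$ is a subalgebra, $\B_c$ and $\B_a$ are ideals, and $\B_d\B_s\subset\B_s$.
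\item[(F4)] Smooth functions of compact support form a dense subset of $\B_a$. (They are dense in the Schwartz space, which is invariant under the Fourier transform and dense in $L_1(\R)$.)
\end{enumerate}

The first lemma is the main tool.

\begin{Lemma}\label{log}
Let $\Phi:\R^n\to\CC$ be smooth and periodic, and let $0<\rho<\min|\Phi|$. Then there are $m\in\Z^n$ and complex numbers $a_{k,j}$, $k\in\Z^n$, $j\in\N_0$, such that $\sum_{k,j}(1+|k|)\,|a_{k,j}|<\infty$ and
\begin{equation}\label{key}
\Phi(\theta)+\rho z=\exp\Bigl\{i\,m\cdot\theta+\sum_{k,j}a_{k,j}\,e^{ik\cdot\theta}z^j\Bigr\},\qquad\theta\in\R^n,\quad z\in\CC,\quad|z|\leqslant1.
\end{equation}
\end{Lemma}

The other two lemmata concern the two curves that will be substituted for $\theta$.

\begin{Lemma}\label{line}
For every $\e>0$ one can write $c_df_d(t)=\Phi(t\beta)+r(t)$, where $\beta\in\GX^n$ for some $n\in\N$, $\Phi$ is a periodic trigonometric polynomial on $\R^n$ with $\min|\Phi|\geqslant c_d\mu_d-\e$, and $r\in\B_d$, $\|r\|\leqslant\e$. Furthermore, $\liminf_{t\to+\infty}|f_d(t)|=\mu_d$.
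\end{Lemma}

\begin{Lemma}\label{arc}
For $k\in\Z$ the function $b_k(t):=e^{2ik\arctan t}-(-1)^k$ lies in $\B_a$, and $\|b_k\|\leqslant4|k|$.
\end{Lemma}

\section{Proofs}

\noindent\textbf{Proof of Lemma \ref{log}.} Since $\R^n$ is simply connected, $\Phi=e^{\Lambda}$ with a smooth $\Lambda$. The increment of $\Lambda$ over a period in the $l$-th variable is continuous and takes values in $2\pi i\Z$, so it is a constant $2\pi im_l$. Thus $H_0(\theta):=\Lambda(\theta)-i\,m\cdot\theta$ is periodic. Using the principal logarithm, put
\[
H(\theta,z):=H_0(\theta)+\ln\Bigl(1+\frac{\rho z}{\Phi(\theta)}\Bigr)=\sum_{j=0}^\infty H_j(\theta)z^j,\qquad H_j:=\frac{(-1)^{j-1}\rho^j}{j\,\Phi^j}\quad(j\geqslant1).
\]
The series converges uniformly for $\theta\in\R^n$, $|z|\leqslant1$, and $\Phi(\theta)+\rho z=\exp\{i\,m\cdot\theta+H(\theta,z)\}$.

The function $(\theta,y)\mapsto H(\theta,e^{iy})$ is smooth and periodic on $\R^{n+1}$. By (F1), its Fourier coefficients $a_{k,j}$ satisfy $\sum(1+|k|)|a_{k,j}|<\infty$. Integrating first over $y$, we see that for $j\geqslant0$ the number $a_{k,j}$ is the $k$-th Fourier coefficient of $H_j$. Hence $H_j(\theta)=\sum_ka_{k,j}e^{ik\cdot\theta}$, and \eqref{key} follows.\quad$\Box$

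\bigskip
\noindent\textbf{Proof of Lemma \ref{line}.} Let $p_x$ be the jump of $F$ at $x$. Choose a finite non-empty $Y\subset\X$ with $\sum_{x\in\X\setminus Y}p_x\leqslant\e$, and put $r(t):=\sum_{x\in\X\setminus Y}p_xe^{itx}$. The group generated by $Y$ is finitely generated and torsion-free, so it has a $\Z$-basis $\beta=(\beta_1,\dots,\beta_n)$. Write each $x\in Y$ as $k_x\cdot\beta$ with $k_x\in\Z^n$, and put $\Phi(\theta):=\sum_{x\in Y}p_xe^{ik_x\cdot\theta}$. Then $c_df_d(t)=\Phi(t\beta)+r(t)$, and (F2) gives $\min|\Phi|=\liminf_{t\to+\infty}|\Phi(t\beta)|$. (If $Y=\{0\}$, both equalities hold with $n=1$, $\beta=0$, $\Phi\equiv p_0$.) Therefore
\[
c_d\mu_d-\e\leqslant c_d\liminf_{t\to+\infty}|f_d(t)|-\e\leqslant\min|\Phi|\leqslant\inf_{t\in\R}|\Phi(t\beta)|\leqslant c_d\mu_d+\e.
\]
This is the required bound for $\Phi$, and letting $\e\to0$ gives the last assertion.\quad$\Box$

\bigskip
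\noindent\textbf{Proof of Lemma \ref{arc}.} We use the Carlson--Beurling estimate. We have
\[
|b_k(t)|\leqslant|k|\,\bigl|e^{2i\arctan t}+1\bigr|=\frac{2|k|}{\sqrt{1+t^2}},\qquad|b_k'(t)|=\frac{2|k|}{1+t^2}\leqslant\frac{2|k|}{\sqrt{1+t^2}}.
\]
By Plancherel's theorem, $b_k$ is the Fourier transform of a function $u_k$ with
\[
\int_\R(1+x^2)|u_k(x)|^2\,dx=\frac1{2\pi}\int_\R\bigl(|b_k(t)|^2+|b_k'(t)|^2\bigr)\,dt\leqslant4k^2.
\]
The Cauchy--Schwarz inequality gives $\int_\R|u_k(x)|\,dx\leqslant2\sqrt\pi\,|k|\leqslant4|k|$.\quad$\Box$

\bigskip
\noindent\textbf{Proof of Theorem \ref{main}.}

$(i)\Rightarrow(ii)$. Let $f=f_1/f_2$ with $f_1$, $f_2$ of the form \eqref{LK}. The functions
\[
\psi_j(t):=-\ln|f_j(t)|=\frac{\sigma_j^2t^2}{2}+\int(1-\cos tx)\,\nu_j(dx),\qquad j=1,2,
\]
are continuous, and for all real $s$ and $\tau$
\[
\bigl|\psi_j(s+\tau)+\psi_j(s-\tau)-2\psi_j(s)\bigr|=\Bigl|\sigma_j^2\tau^2+2\int\cos(sx)(1-\cos\tau x)\,\nu_j(dx)\Bigr|\leqslant2\psi_j(\tau).
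\]
Since $\psi:=-\ln|f|=\psi_1-\psi_2$ is non-negative, it follows that
\begin{equation}\label{second}
\psi(s+\tau)\leqslant\psi(s+\tau)+\psi(s-\tau)\leqslant2\psi(s)+2\psi_1(\tau)+2\psi_2(\tau).
\end{equation}
Let $F$ have a jump $p>0$ at $x_0$. By Fubini's theorem, for all $t\in\R$ and $T>0$,
\[
\biggl|\frac1{2T}\int_{t-T}^{t+T}f(s)e^{-isx_0}\,ds\biggr|\geqslant p-\int_{\R\setminus\{x_0\}}\biggl|\frac{\sin T(x-x_0)}{T(x-x_0)}\biggr|\,dF(x).
\]
The right-hand side does not depend on $t$, and by dominated convergence it exceeds $p/2$ for some $T$. So every $t$ can be written as $s+\tau$ with $|f(s)|\geqslant p/2$ and $|\tau|\leqslant T$. By \eqref{second}, $\psi$ is bounded, which is $(ii)$.

\medskip
$(ii)\Rightarrow(iii)$. We only have to exclude $\mu_d=0$. In that case $c_s=0$ by domination. Since $f_a(t)\to0$ as $t\to+\infty$, Lemma~\ref{line} gives $\liminf_{t\to+\infty}|f(t)|=c_d\mu_d=0$, contrary to $(ii)$.

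\medskip
$(iii)\Rightarrow(i)$. We establish \eqref{repr} and $(a)$--$(c)$, and then read off $(i)$.

\medskip
\textit{Step 1: the discrete and singular parts.} Here $\mu_d>0$, so $c_s<c_d\mu_d$. Choose $\e>0$ with
\[
\rho:=c_s+\e<c_d\mu_d-\e.
\]
Take $\Phi$, $\beta$, $r$ from Lemma~\ref{line}. Then $\rho<\min|\Phi|$, so Lemma~\ref{log} provides $m$ and $a_{k,j}$. Put $\gamma_0:=m\cdot\beta\in\GX$. For $q\in\B$ with $\|q\|\leqslant\rho$, the series
\[
G_q(t):=\sum_{k,j}a_{k,j}\,e^{it\,k\cdot\beta}\bigl(q(t)/\rho\bigr)^j
\]
converges in $\B$, since its terms have norms at most $|a_{k,j}|$. Formula \eqref{key} with $\theta=t\beta$ and $z=q(t)/\rho$ reads $\Phi(t\beta)+q(t)=\exp\{it\gamma_0+G_q(t)\}$. We use it for $q=r$ and for $q=r+c_sf_s$. With $g:=G_r\in\B_d$ and $w:=G_{r+c_sf_s}-G_r$, we obtain
\begin{equation}\label{ds}
c_df_d(t)=e^{it\gamma_0+g(t)},\qquad h(t):=c_df_d(t)+c_sf_s(t)=e^{it\gamma_0+g(t)+w(t)}.
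\end{equation}

By the binomial formula, each term of the series for $w$ is a finite sum of products of an element of $\B_d$ and a power $(c_sf_s)^l$ with $l\geqslant1$. So $w=0$ if $c_s=0$. By (F3), we always have $w\in\B_c$, and $w\in\B_s$ if all $F_s^{*l}$ are continuous singular. Finally, if $w\in\B_a$, then \eqref{ds} gives $c_sf_s=c_df_d\sum_{l\geqslant1}w^l/l!\in\B_a$, which forces $c_s=0$.

\medskip
\textit{Step 2: the absolutely continuous part.} By \eqref{ds}, $1/h\in\B$, so $R_a-1=c_af_a/h\in\B_a$. The continuous function $R_a=f/h$ has no zeros and tends to $1$ at $\pm\infty$. Hence $\rho':=\frac13\inf|R_a|>0$. By (F4),
\[
R_a=1+\varphi+q,\qquad q\in\B_a,\quad\|q\|\leqslant\rho',
\]
with $\varphi$ smooth and compactly supported. The function $\theta\mapsto1+\varphi(\tan(\theta/2))$ equals $1$ near the odd multiples of $\pi$. It therefore extends to a smooth periodic function on $\R$, whose modulus is at least $2\rho'$. Apply Lemma~\ref{log} to this function and $\rho'$, and substitute $\theta=2\arctan t$, $z=q(t)/\rho'$:
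\[
R_a(t)=\exp\Bigl\{2im'\arctan t+\sum_{k,j}a'_{k,j}\bigl((-1)^k+b_k(t)\bigr)\bigl(q(t)/\rho'\bigr)^j\Bigr\},\qquad m'\in\Z.
\]
By Lemma~\ref{arc}, the terms lie in the closed subalgebra $\CC+\B_a$ and have norms at most $(1+4|k|)|a'_{k,j}|$. So the series converges in that subalgebra, and
\begin{equation}\label{ac}
R_a(t)=\exp\Bigl\{2im'\arctan t+c+\int_\R e^{itx}v_a(x)\,dx\Bigr\},\qquad c\in\CC,\quad v_a\in L_1(\R).
\end{equation}
The imaginary part of this exponent differs from $\Arg R_a$ by a constant, and the integral vanishes at $\pm\infty$. Thus the limits in \eqref{index} exist and $\ind=m'$. If $c_a=0$, then $R_a=1$, and we take $m'=c=0$, $v_a=0$.

\medskip
\textit{Step 3: conclusion.} Write $g(t)=\sum_{u\in\GX}\lambda_ue^{itu}$ and $w(t)=\int_\R e^{itx}\,dW(x)$ with $W(-\infty)=0$. Normalizing \eqref{ds} and \eqref{ac} at $t=0$, we get
\begin{align}
f_d(t)&=\exp\Bigl\{it\gamma_0+\sum_{u\in\GX\setminus\{0\}}\lambda_u(e^{itu}-1)\Bigr\},\label{E1}\\
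\frac{h(t)}{h(0)f_d(t)}&=\exp\Bigl\{\int_\R(e^{itx}-1)\,dW(x)\Bigr\},\label{E2}\\
\frac{h(0)f(t)}{h(t)}&=\exp\Bigl\{2i\,\ind\arctan t+\int_\R(e^{itx}-1)\,v_a(x)\,dx\Bigr\}.\label{E3}
\end{align}
The product of these three identities is \eqref{repr}, because
\[
\int_{\R\setminus\{0\}}(e^{itx}-1)\sgn(x)\,\frac{e^{-|x|}}{|x|}\,dx=2i\int_0^\infty\frac{\sin tx}{x}\,e^{-x}\,dx=2i\arctan t.
\]

To complete $(a)$--$(c)$, it remains to see that $\lambda_u$, $W$ and $v_a$ are real. Let $\ell$ be any of the exponents in \eqref{E1}--\eqref{E3}, and let $\nu$ be the finite complex measure that integrates $e^{itx}-1$ in it. Note that $\nu(\{0\})=0$. The left-hand sides take conjugate values at $t$ and $-t$. So the continuous function
\[
\ell(t)-\overline{\ell(-t)}=\int_\R(e^{itx}-1)\,(\nu-\overline\nu)(dx)
\]
takes values in $2\pi i\Z$. It vanishes at $t=0$, hence everywhere. By the uniqueness theorem, $\nu-\overline\nu$ is concentrated at $0$, and so $\nu=\overline\nu$.

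Finally, separate positive and negative parts in \eqref{repr}. This gives
\[
f(t)=\exp\Bigl\{it\gamma_0+\int(e^{itx}-1)\,\nu_1(dx)\Bigr\}\Big/\exp\Bigl\{\int(e^{itx}-1)\,\nu_2(dx)\Bigr\},
\]
where $\nu_1$ and $\nu_2$ are non-negative measures on $\R\setminus\{0\}$ integrating $\min\{1,|x|\}$. The numerator and the denominator are of the form \eqref{LK}, so $F\in\RID$.\quad$\Box$

\begin{thebibliography}{99}

\bibitem{AK} I.\,A. Alexeev, A.\,A. Khartov, \textit{Spectral representations of characteristic functions of discrete probability laws}, Bernoulli \textbf{29} (2023), 1392--1409.

\bibitem{Berger} D. Berger, \textit{On quasi-infinitely divisible distributions with a point mass}, Math. Nachr. \textbf{292} (2019), 1674--1684.

\bibitem{BK} D. Berger, M. Kutlu, \textit{Quasi-infinite divisibility of a class of distributions with discrete part}, Proc. Amer. Math. Soc. \textbf{151} (2023), 2211--2224.

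\bibitem{BL} D. Berger, A. Lindner, \textit{Invertible complex measures on Euclidean spaces}, arXiv:2506.09012.

\bibitem{Favorov} S.\,Yu. Favorov, \textit{Local versions of the Wiener--L\'evy theorem}, arXiv:1912.11298.

\bibitem{HW} G.\,H. Hardy, E.\,M. Wright, \textit{An Introduction to the Theory of Numbers}, 6th ed., Oxford Univ. Press, Oxford, 2008.

\bibitem{Kh22} A.\,A. Khartov, \textit{A criterion of quasi-infinite divisibility for discrete laws}, Stat. Probab. Lett. \textbf{185} (2022), 109436.

\bibitem{Kh25} A.\,A. Khartov, \textit{On necessary conditions of rational-infinite divisibility for distributions with non-zero discrete parts}, arXiv:2509.07244.

\bibitem{Kh26} A.\,A. Khartov, \textit{The class $\RID$ and mixture distributions with dominated continuous singular parts}, Pacific J. Math. \textbf{343} (2026), 139--177. We refer to the preprint arXiv:2505.01148, where the result is Theorem~3.

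\bibitem{Krein} M.\,G. Krein, \textit{Integral equations on the half-line with a kernel depending on the difference of the arguments}, Uspekhi Mat. Nauk \textbf{13} (1958), no.~5, 3--120.

\bibitem{LPS} A. Lindner, L. Pan, K. Sato, \textit{On quasi-infinitely divisible distributions}, Trans. Amer. Math. Soc. \textbf{370} (2018), 8483--8520.

\bibitem{Newman} D.\,J. Newman, \textit{A simple proof of Wiener's $1/f$ theorem}, Proc. Amer. Math. Soc. \textbf{48} (1975), 264--265.

\bibitem{Ohrysko} P. Ohrysko, \textit{Norm-controlled inversion in measure algebras}, arXiv:2609.27714.

\bibitem{Sato} K. Sato, \textit{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge Univ. Press, Cambridge, 1999.

\bibitem{Taylor} J.\,L. Taylor, \textit{The cohomology of the spectrum of a measure algebra}, Acta Math. \textbf{126} (1971), 195--225.

\bibitem{WP} N. Wiener, H.\,R. Pitt, \textit{On absolutely convergent Fourier--Stieltjes transforms}, Duke Math. J. \textbf{4} (1938), 420--436.

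\bibitem{Zygmund} A. Zygmund, \textit{Trigonometric Series}, Vol.~I, 2nd ed., Cambridge Univ. Press, Cambridge, 1959.

\end{thebibliography}
\end{document}
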